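\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Stability of Klein-Gordon Wavetrains: A Short Proof]{A Short Proof of the Stability Classification of Periodic Klein-Gordon Wavetrains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones, Marangell, Miller, and Plaza classified the periodic traveling waves of $u_{tt}-u_{xx}+V'(u)=0$ by their spectral and modulational stability. We give a short proof of their theorem. It rests on two facts about the Lyapunov exponent of an associated Hill's equation: a uniform estimate, obtained by factoring the wave operator, and the leading term at the origin. The link with formal modulation theory follows by direct calculation. The proof also shows that a superluminal wave is spectrally stable if and only if the Hill spectrum has no negative gap.
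\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The nonlinear Klein-Gordon equation
\begin{equation}\label{eq:KG}
u_{tt}-u_{xx}+V'(u)=0,
\end{equation}
whose best known instance is the sine-Gordon equation ($V(u)=-\cos u$), has four kinds of periodic traveling waves when $V$ is periodic. A wave is either slower or faster than the characteristic speed $1$, and its profile either oscillates or drifts through successive periods of $V$.

The stability of these waves has been studied formally, through Whitham's modulation theory \cite{Wh65,Wh74}, and spectrally. Scott \cite{Sco} reduced the spectral problem to Hill's equation, but his substitution does not preserve the spectrum. Jones, Marangell, Miller, and Plaza overcame this difficulty, first for the sine-Gordon equation \cite{JMMP13} and then for general $V$ \cite{JMMP14} (surveyed in \cite{JMMP16}). The second paper also connects the spectrum with modulation theory. Later, Marangell and Miller \cite{MM} described the spectrum near nonzero imaginary points, and Deconinck, McGill, and Segal \cite{DMS} computed it for the sine-Gordon equation.

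Our aim is a simpler proof of the main theorem of \cite{JMMP14}, their Theorem~8.1, and of the accompanying Theorems~9.2 and~9.3 on modulation theory. In a rescaled spectral variable $\zeta$, the spectrum of a wave of speed $c$ is the set where $\ell(\zeta)=|c\Re\zeta|$, with $\ell$ the Lyapunov exponent of Hill's equation. We prove, in a few lines each, that
\[
\ell(\zeta)^2-(\Re\zeta)^2\ \text{is bounded on }\C,\qquad
\ell(\zeta)=|\Re(s\zeta)|+O(|\zeta|^2)\ \text{as }\zeta\to0,
\]
where $s^2$ is an explicit real number. The first fact replaces both the a priori estimates for the spectral strip and the large-parameter asymptotics of \cite{JMMP14}. The second replaces the series expansion of the monodromy matrix and the blow-up of the Evans function. Together with the maximum principle they also produce a gap in the Hill spectrum of a rotational wave, which \cite{JMMP14} obtains from Borg's inverse spectral theorem. No parity count is needed.

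Several conclusions become sharper along the way. The gap criterion for superluminal instability is necessary as well as sufficient. Every subluminal librational wave has a positive real \emph{periodic} eigenvalue. The ``generic'' statements of \cite{JMMP14} hold for all but at most two speeds at each energy.

We keep three ideas from the earlier work: Scott's substitution, the detection of spectrum by a change of sign, and the quadratic identity used in Proposition~\ref{prop:sub}. The last two are from \cite{JMMP13,JMMP14}, whose spectrum-detecting function $G$ is a constant multiple of $(c\Re\zeta)^2-\ell^2$. Our treatment of the origin parallels the treatment of nonzero imaginary points in \cite{MM}, where the stability indices are also written in terms of the Hill discriminant. Applying potential theory to a Lyapunov exponent is a classical method in spectral theory \cite{MO,CS,KK}.

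In \S\ref{sec:waves} we introduce the waves and the spectral problem, and in \S\ref{sec:Hill} we prove the two facts about $\ell$. They are applied near the origin in \S\ref{sec:indices} and globally in \S\ref{sec:global}. The main theorem is assembled in \S\ref{sec:summary}. Modulation theory is treated in \S\ref{sec:modulation}, and more general potentials in \S\ref{sec:ext}.

\subsection*{On notation}
Subscripts $z,x,t,E,c$ denote derivatives, and $\partial=d/dz$. The inner product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$ are those of $L^2(0,T)$, where $T$ is the period of the wave. Matrices are in boldface, except for the identity $\Id$.

\section{Periodic wavetrains and their spectral problem}\label{sec:waves}

\subsection{The waves}
Let $V$ be a nonconstant $2\pi$-periodic function of class $C^2$. This includes all potentials allowed in \cite[Theorem~8.1]{JMMP14}. A traveling wave $u=f(z)$, $z=x-ct$, with $c^2\neq1$ satisfies
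\begin{equation}\label{eq:profile}
(c^2-1)f_{zz}+V'(f)=0,\qquad \tfrac12(c^2-1)f_z^2+V(f)=E
\end{equation}
for a constant $E$. Write $p:=f_z$.

\begin{definition}[types of waves]
A nonconstant wave is \emph{subluminal} if $c^2<1$ and \emph{superluminal} if $c^2>1$. It is \emph{librational} if $f(z+T)=f(z)$ and \emph{rotational} if $f(z+T)=f(z)\pm2\pi$, where in each case $T>0$ is taken minimal.
\end{definition}

The function $p$ has exactly two zeros per period for a librational wave, and none for a rotational wave. Choose the origin so that $p(0)\ne0$, and vary $E$ with $c$ and $f(0)$ fixed. By smooth dependence on initial data and the implicit function theorem, $f$, $f_z$, and $T$ are $C^1$ in $E$. Both $p$ and $g:=f_E$ solve $(c^2-1)y_{zz}+V''(f)y=0$. Differentiating the energy relation and the periodicity relation in $E$ gives
\begin{equation}\label{eq:pg}
(c^2-1)(pg_z-p_zg)=1,\qquad g(z+T)=g(z)-T_E\,p(z).
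\end{equation}
The number that governs the spectrum near the origin is
\begin{equation}\label{eq:S}
S:=-\frac{WT_E}{T^2},\qquad\text{where}\quad W:=(c^2-1)\int_0^Tp^2\,dz.
\end{equation}
We fix a square root $s\in\C$ of $S$. A change of $c$ that preserves the sign of $c^2-1$ only rescales $z$, and so multiplies $T$ and $W$ by the same constant. Hence, within each type of wave, \emph{$W/T$ and $S$ do not depend on $c$}.

\begin{lemma}\label{lem:rot}
For rotational waves, $S>1$.
\end{lemma}
\begin{proof}
By \eqref{eq:pg}, $(c^2-1)(g/p)_z=p^{-2}$, and integration gives $-(c^2-1)T_E=\int_0^Tp^{-2}\,dz$. Thus $S=T^{-2}\int_0^Tp^2\,dz\int_0^Tp^{-2}\,dz\ge1$ by the Cauchy-Schwarz inequality. Equality would force $p$, and therefore $V$, to be constant.
\end{proof}

\subsection{The spectrum}
Linearizing \eqref{eq:KG} about $f$ and seeking solutions $e^{\lambda t}w(z)$ leads to
\begin{equation}\label{eq:spec}
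(c^2-1)w_{zz}-2c\lambda w_z+(\lambda^2+V''(f))w=0.
\end{equation}
Write this as a first-order system for $(w,w_z)$, with monodromy matrix $\bM(\lambda)$. The \emph{spectrum} $\sigma$ is the set of $\lambda$ for which the corresponding operator from $H^1(\R;\C^2)$ to $L^2(\R;\C^2)$ has no bounded inverse. Floquet's theorem reduces the system to constant coefficients by a periodic change of variables. The Fourier transform then shows that $\lambda\in\sigma$ if and only if $\bM(\lambda)$ has an eigenvalue (a \emph{multiplier}) of modulus one. If that multiplier is $1$ or $-1$, we call $\lambda$ a \emph{periodic} or \emph{antiperiodic eigenvalue}.

\begin{definition}[stability]
A wave is \emph{spectrally stable} if $\sigma\subset i\R$, and \emph{modulationally stable} if this holds in a neighborhood of $0$. It is \emph{strongly modulationally unstable} if, for some $\delta>0$, points of $\sigma$ with $|\Re\lambda|>\delta|\lambda|$ accumulate at $0$.
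\end{definition}

\begin{definition}[indices]
The \emph{modulational instability index} is $\rho:=\sgn M_{12}(0)$. The \emph{parity index} $\gamma$ is the sign of $c^2-1$ times the first nonzero Taylor coefficient of $\det(\bM(\lambda)-\Id)$ at $\lambda=0$.
\end{definition}

A wave of \emph{infinite speed} is a solution $u=f(t)$, where $f$ is the profile of a wave with $c^2=2$. It is called spectrally stable if, for each $\xi\in\R$, all solutions of $y_{tt}+V''(f(t))y=-\xi^2y$ are polynomially bounded.

\section{Hill's equation and its Lyapunov exponent}\label{sec:Hill}

Put
\[
\zeta:=\frac{\lambda}{c^2-1},\qquad P:=\frac{V''(f)}{c^2-1},\qquad \cH:=\partial^2+P.
\]
Equation \eqref{eq:spec} reads $(\partial-c\zeta)^2w+Pw=\zeta^2w$. Scott's substitution $w=e^{c\zeta z}y$ turns it into Hill's equation $\cH y=\nu y$ with $\nu=\zeta^2$.

\subsection{The Hill spectrum}
Let $\Delta(\nu)$ be the trace of the monodromy matrix of Hill's equation over the period $T$. It is entire and real on $\R$. The \emph{Hill spectrum} is $\Sigma:=\{\nu\in\C:\Delta(\nu)\in[-2,2]\}$. We use two textbook facts, valid for any real continuous periodic $P$ (see \cite[Chapter~8]{CL} and \cite[Chapter~2]{MW}).
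\begin{itemize}
\item[(H1)] The set $\Sigma$ is real and has a largest element $\nu_0$. One has $\Delta\ge2$ on $[\nu_0,\infty)$, and $\langle w,\cH w\rangle\le\nu_0\|w\|^2$ for all $w\in C^2$ with $w(z+T)=e^{i\theta}w(z)$, $\theta\in\R$.
\item[(H2)] The set $(-\infty,\nu_0]\setminus\Sigma$ is the union of a sequence of open intervals, the \emph{gaps}, numbered $1,2,\dots$ from right to left; some may collapse and be empty. Suppose $\cH y=\nu y$ has a real $T$-periodic solution with exactly $2n$ zeros per period. If $n=0$, then $\nu=\nu_0$. If $n\ge1$, then $\nu<\nu_0$ and $\nu$ is an endpoint of gap number $2n$.
\end{itemize}
Since $\cH p=0$, we have $0\in\Sigma$, and (H2) gives
\begin{equation}\label{eq:nu0}
\nu_0=0\ \text{ for rotational waves},\qquad \nu_0>0\ \text{ for librational waves}.
\end{equation}
In the librational case only the first two gaps can meet $(0,\infty)$. We say that $\Sigma$ has a \emph{negative gap} if it does not contain $(-\infty,0]$.

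\subsection{The Lyapunov exponent}
The multipliers of Hill's equation have product $1$, so they are $e^{\pm Tk}$ with $2\cosh Tk=\Delta(\zeta^2)$. The \emph{Lyapunov exponent} is
\[
\ell(\zeta):=|\Re k|.
\]
It is continuous and even, and it vanishes exactly when $\zeta^2\in\Sigma$. Where $\ell>0$ the multipliers are distinct, so $k$ is locally analytic and $\ell$ is harmonic. Being nonnegative, $\ell$ is therefore subharmonic on $\C$. The multipliers of \eqref{eq:spec} are $e^{T(c\zeta\pm k)}$, and hence
\begin{equation}\label{eq:sigma}
\lambda\in\sigma\iff \Re(c\zeta\pm k)=0\ \text{for some choice of sign}\iff \ell(\zeta)=|c\Re\zeta|.
\end{equation}
In particular $\sigma=-\sigma$.

\begin{lemma}[uniform estimate]\label{lem:est}
For all $\zeta\in\C$,
\begin{equation}\label{eq:est}
\bigl|\ell(\zeta)^2-(\Re\zeta)^2\bigr|\le\max|P|.
\end{equation}
Consequently $\ell(\zeta)-|\Re\zeta|$ is bounded, and $(\Re\lambda)^2\le\max|V''(f)|$ for all $\lambda\in\sigma$.
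\end{lemma}
\begin{proof}
Take a Floquet solution $y=e^{kz}q$, with $q\not\equiv0$ of period $T$. Then
\[
(\partial+k-\zeta)(\partial+k+\zeta)q=-Pq.
\]
For periodic $h$ and $\alpha\in\C$ we have $\Re\langle h,(\partial+\alpha)h\rangle=\Re\alpha\,\|h\|^2$, so that $\|(\partial+\alpha)h\|\ge|\Re\alpha|\,\|h\|$. Using this twice gives $|\Re(k-\zeta)\Re(k+\zeta)|\le\max|P|$, which is \eqref{eq:est}. The first consequence holds because $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$. For the second, insert \eqref{eq:sigma} into \eqref{eq:est} and multiply by $|c^2-1|$.
\end{proof}

\begin{lemma}[behavior at the origin]\label{lem:origin}
Near $\zeta=0$, one can choose $k$ analytic, with $k(\zeta)=s\zeta+O(\zeta^2)$. If $S>0$, then $k(\zeta)$ is imaginary for imaginary $\zeta$.
\end{lemma}
\begin{proof}
Let $\bN(\nu)$ be the monodromy matrix of Hill's equation in the basis formed by the initial data of $p$ and $g$. By \eqref{eq:pg}, $\bN(0)=\left(\begin{smallmatrix}1&-T_E\\0&1\end{smallmatrix}\right)$. Since $\det\bN=1$,
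\[
2-\Delta(\nu)=\det(\bN(\nu)-\Id)=T_EN_{21}(\nu)+O(\nu^2).
\]
Let $y$ solve $\cH y=\nu y$ with the initial data of $p$. Then $(py_z-p_zy)_z=\nu py$, and the Wronskian relation in \eqref{eq:pg} gives
\[
N_{21}(\nu)=(c^2-1)(py_z-p_zy)\big|_{z=T}=(c^2-1)\,\nu\int_0^Tpy\,dz=W\nu+O(\nu^2).
\]
Hence $\Delta(\zeta^2)-2=T^2S\zeta^2+O(\zeta^4)$. This function is even, so near $0$ it has an analytic square root $Q(\zeta)=Ts\zeta+O(\zeta^2)$. Take $k:=(2/T)\arsinh(Q/2)$. If $S>0$, then $Q^2\le0$ for small imaginary $\zeta$, so $Q$ and $k$ are imaginary there.
\end{proof}

\section{The indices and the spectrum near the origin}\label{sec:indices}

\begin{proposition}\label{prop:local}
The following hold for every wave of finite speed.
\begin{itemize}
\item[(i)] $\rho=\sgn S=-\sgn((c^2-1)T_E)$. If $S\ne c^2$, then $\gamma=\sgn((c^2-1)(c^2-S))$.
\item[(ii)] If $S\ne c^2$, then near the origin $\sigma$ is the union of two analytic arcs
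\begin{equation}\label{eq:arcs}
\lambda=\frac{i(c^2-1)}{c\pm s}\,\tau+O(\tau^2),\qquad\tau\in\R.
\end{equation}
They are transversal to $i\R$ if $S<0$, tangent to $i\R$ if $S=0$, and contained in $i\R$ if $S>0$.
\item[(iii)] The wave is strongly modulationally unstable if and only if $S<0$ or $S=c^2$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\phi_\pm(\zeta):=c\zeta\pm k(\zeta)=(c\pm s)\zeta+O(\zeta^2)$.

(i) Since $g(0)=0$, the solution of \eqref{eq:spec} at $\lambda=0$ with initial data $(0,1)$ is $(c^2-1)p(0)g$. Thus $M_{12}(0)=-(c^2-1)T_E\,p(0)^2$ by \eqref{eq:pg}. Also,
\[
\det(\bM-\Id)=(e^{T\phi_+}-1)(e^{T\phi_-}-1)=T^2(c^2-S)\zeta^2+O(\zeta^3).
\]

(ii) By \eqref{eq:sigma}, the spectrum near $0$ is the union of the sets $\{\Re\phi_\pm=0\}$. If $S\ne c^2$, both $\phi_\pm$ are locally invertible, so these sets are the arcs $\zeta=\phi_\pm^{-1}(i\tau)$. This gives \eqref{eq:arcs}, and the arcs are tangent to $i\R$ exactly when $s$ is real. If $S>0$, then $\phi_\pm$ restricts to a local diffeomorphism of $i\R$ by Lemma~\ref{lem:origin}, so the arcs lie in $i\R$.

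(iii) By (ii), only the case $S=c^2$ remains. Then one of $\phi_\pm$ vanishes to order at least two. The zero set of its real part contains two arcs through $0$ with different tangents, and one of them is transversal to $i\R$.
\end{proof}

\section{Stability properties of subluminal and superluminal waves}\label{sec:global}

\subsection{Subluminal waves}

\begin{proposition}\label{prop:sub}
Let $c^2<1$. Every $\lambda\in\sigma\setminus i\R$ satisfies $|\lambda|^2\le(1-c^2)\nu_0$. If $\nu_0>0$, there is a positive real periodic eigenvalue.
\end{proposition}
\begin{proof}
Let $w$ solve \eqref{eq:spec} with $w(z+T)=e^{i\theta}w(z)$, $\theta\in\R$, and $\|w\|=1$. Then
\[
\lambda^2-2c\lambda\langle w,w_z\rangle+(c^2-1)\langle w,\cH w\rangle=0,
\]
where the first inner product is imaginary and the second is real. Divide by $\lambda$, take real parts, and cancel $\Re\lambda$. The result is $|\lambda|^2=(1-c^2)\langle w,\cH w\rangle$, and (H1) gives the bound.

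Now let $\nu_0>0$. The function $\ell(\zeta)-|c|\zeta$ is nonpositive at $\zeta=\sqrt{\nu_0}$, and positive for large real $\zeta$ by Lemma~\ref{lem:est}. It therefore vanishes at some $\zeta_*\ge\sqrt{\nu_0}$. There $\Delta(\zeta_*^2)\ge2$, so $k$ may be taken real, and then $k=\pm c\zeta_*$. At $\zeta=-\zeta_*$, that is, at $\lambda=(1-c^2)\zeta_*>0$, one of the multipliers $e^{T(c\zeta\pm k)}$ equals $1$.
\end{proof}

\subsection{Superluminal waves}

\begin{proposition}\label{prop:super}
For $c^2>1$ the following are equivalent:
\begin{itemize}
\item[(a)] the wave is spectrally stable;
\item[(b)] $\Sigma$ has no negative gap, that is, $\ell=0$ on $i\R$;
\item[(c)] $\ell(\zeta)\le|\Re\zeta|$ for all $\zeta\in\C$.
\end{itemize}
All three fail if $S>1$.
\end{proposition}
\begin{proof}
Since $\ell$ is even, we may work in the half-plane $\Re\zeta>0$.

(a)$\Rightarrow$(b). By \eqref{eq:sigma}, $\ell-|c|\Re\zeta$ has no zero in the half-plane. By Lemma~\ref{lem:est} it is negative for large $\Re\zeta$, hence negative throughout. Letting $\Re\zeta\to0$ gives (b).

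(b)$\Rightarrow$(c). For $\varepsilon>0$, the function $\ell-\Re\zeta-\varepsilon\log|1+\zeta|$ is subharmonic in the half-plane and nonpositive on its boundary. By Lemma~\ref{lem:est} it tends to $-\infty$ at infinity. The maximum principle shows that it is nonpositive, and we let $\varepsilon\to0$.

(c)$\Rightarrow$(a). If $\Re\zeta\neq0$, then $\ell(\zeta)<|c\Re\zeta|$, so $\lambda\notin\sigma$.

Finally, if $S>1$, then Lemma~\ref{lem:origin} gives $\ell(\zeta)=|s|\zeta+O(\zeta^2)>\zeta$ for small $\zeta>0$, contradicting (c).
\end{proof}

\section{Summary: the classification theorem}\label{sec:summary}

The following theorem contains \cite[Theorem~8.1]{JMMP14}. The condition $c^2\ne S$ makes precise the word ``generically'' used there. Since $S$ does not depend on $c$, it excludes at most two speeds for each type of wave and each energy.

\begin{theorem}[spectral and modulational stability]\label{thm:main}
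Let $V$ be nonconstant, $2\pi$-periodic, and of class $C^2$. The spectrum of every periodic traveling wave of finite speed lies in the strip $(\Re\lambda)^2\le\max|V''|$. Moreover:
\begin{itemize}
\item[(i)] Every subluminal rotational wave is spectrally stable.
\item[(ii)] Every superluminal rotational wave is spectrally unstable. It is modulationally stable if $c^2\ne S$.
\item[(iii)] Every subluminal librational wave is spectrally unstable and has a positive real periodic eigenvalue. The set $\sigma\setminus i\R$ is bounded, and for $c\ne0$ every nonzero real point of $\sigma$ is a periodic or antiperiodic eigenvalue. If $T_E<0$, then $\gamma=\rho=-1$ and the wave is strongly modulationally unstable. If $T_E\ge0$ and $c^2\neq S$, it is not strongly modulationally unstable; if in addition $T_E>0$, then $\rho=1$ and it is modulationally stable.
\item[(iv)] A superluminal librational wave is spectrally unstable if and only if $\Sigma$ has a negative gap. If $T_E>0$, then $\rho=-1$ and the wave is strongly modulationally unstable, hence spectrally unstable. For a spectrally stable wave, $\Sigma$ has at most two nonempty gaps, so $V''(f)$ is constant, elliptic, or hyperelliptic of genus $2$.
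\end{itemize}
A wave of infinite speed is spectrally stable if and only if $\Sigma$ has no negative gap. Every rotational wave of infinite speed is spectrally unstable.
\end{theorem}
\begin{proof}
The strip comes from Lemma~\ref{lem:est}. All assertions about $\rho$, $\gamma$, and modulational stability are read off from Proposition~\ref{prop:local}. Indeed, $S>1$ for rotational waves, and in general $S$ has the sign of $T_E$ when $c^2<1$ and the opposite sign when $c^2>1$.

Statement (i), and the eigenvalue and the bound in (iii), follow from Proposition~\ref{prop:sub} and \eqref{eq:nu0}. If $c\ne0$ and $\lambda\in\sigma$ is real and nonzero, then some Hill multiplier $\mu$ has $|\mu|=e^{-cT\zeta}\ne1$. Since $\mu+\mu^{-1}$ is real, so is $\mu$, and $e^{cT\zeta}\mu=\pm1$. This completes (iii).

The instability in (ii) and the criterion in (iv) follow from Proposition~\ref{prop:super} and Lemma~\ref{lem:rot}. A stable wave in (iv) has no negative gap, and at most two positive gaps by (H2). The last clause of (iv) is the classical description of such potentials, which is cited for the same purpose in \cite{JMMP14}. If $\Sigma$ has exactly $n<\infty$ nonempty gaps, then $P$ is constant for $n=0$ \cite{Borg} and elliptic for $n=1$ \cite{Hoch}. For $n\ge2$ it is hyperelliptic of genus $n$: up to an additive constant, $P=2\partial^2\log\Theta$, where $\Theta$ is the theta function of a hyperelliptic curve of genus $n$ restricted to a line \cite{Dub,IM}. Inverse spectral theory is used nowhere else in this paper.

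For infinite speed, all solutions of $\cH y=-\xi^2y$ are polynomially bounded exactly when $\ell(i\xi)=0$, which is the stated criterion. For rotational waves it fails, by Lemma~\ref{lem:rot} and Proposition~\ref{prop:super} with $c^2=2$.
\end{proof}

\begin{remark}
Two phrases in \cite[Theorem~8.1]{JMMP14} must be read in the light of their proofs. First, the last clause of (iv) is worded there for $f$, whereas the argument \cite[Remark~7.5]{JMMP14} concerns $V''(f)$ and allows it to be constant. This reading is necessary: if $V$ is quadratic near its minimum, the small superluminal waves are sinusoids, and they are stable by (iv). Second, the description of the real points of $\sigma$ in (iii) requires $c\neq0$, as their proof does. For $c=0$ the spectrum contains real intervals.\hfill$\triangleright$
\end{remark}

\section{The index $\rho$ and modulation theory}\label{sec:modulation}

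The two model equations in this section are derived formally (see \cite{Wh74} and \cite[\S9]{JMMP14}). As in \cite{JMMP14}, the theorems concern the type of these equations.

\subsection{Whitham's equations}
The energy and momentum laws for \eqref{eq:KG} are
\[
\bigl(\tfrac12u_t^2+\tfrac12u_x^2+V\bigr)_t-(u_tu_x)_x=0,\qquad
-(u_tu_x)_t+\bigl(\tfrac12u_t^2+\tfrac12u_x^2-V\bigr)_x=0.
\]
Put $A:=T^{-1}\int_0^Tp^2\,dz$. Averaging the densities and fluxes over a period and using \eqref{eq:profile} gives Whitham's system for $E(x,t)$ and $c(x,t)$:
\begin{equation}\label{eq:Whitham}
(A+E)_t+(cA)_x=0,\qquad (cA)_t+(c^2A-E)_x=0.
\end{equation}
The next result contains \cite[Theorem~9.2]{JMMP14}. The formula for the velocities is classical \cite{Wh74}; see \cite{Kam} for its reading as a relativistic sum.

\begin{theorem}
Suppose that $c^2W_E^2+WW_{EE}\ne0$, or equivalently that $c^2\neq S$. The characteristic velocities of \eqref{eq:Whitham} are $v_\pm=(1\pm cs)/(c\pm s)$. They are real and distinct (hyperbolic case) if and only if $\rho=1$, and non-real (elliptic case) if and only if $\rho=-1$. The arcs \eqref{eq:arcs} are $\lambda=i(c-v_\pm)\tau+O(\tau^2)$.
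\end{theorem}
\begin{proof}
By \eqref{eq:pg},
\[
2\int_0^Tpg_z\,dz=\int_0^T(pg_z-p_zg)\,dz+\bigl[pg\bigr]_0^T=\frac{T}{c^2-1}-T_E\,p(0)^2.
\]
Differentiating $W$ therefore gives $W_E=T$, and so $c^2W_E^2+WW_{EE}=T^2(c^2-S)$. Since $(c^2-1)A=W/T$ does not depend on $c$,
\[
(c^2-1)A_E=1+S,\qquad (c^2-1)A_c=-2cA.
\]
Put $a:=c-v$ and $b:=1-cv$. The flux minus $v$ times the density in \eqref{eq:Whitham} is $(aA-vE,\;caA-E)$, and its Jacobian matrix with respect to $(E,c)$ is
\[
\frac1{c^2-1}\begin{pmatrix}c&1\\1&c\end{pmatrix}
\begin{pmatrix}b&a\\Sa&b\end{pmatrix}
\begin{pmatrix}1&0\\0&-A\end{pmatrix}.
\]
As $A>0$, the characteristic equation is $(1-cv)^2=S(c-v)^2$. Its roots are $v_\pm=c-(c^2-1)/(c\pm s)$, and the assertions follow from $\rho=\sgn S$.
\end{proof}

\subsection{Weakly nonlinear wave packets}
Let $V$ be of class $C^4$ near a non-degenerate critical point $u^0$. Put $V_j:=V^{(j)}(u^0)$ and $K:=5V_3^2-3V_2V_4$. A small wave packet about $u^0$ with wavenumber $\xi$ and frequency $\omega(\xi)$, where $\omega^2=\xi^2+V_2>0$, has an envelope $\psi$ that formally obeys
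\begin{equation}\label{eq:NLS}
i\psi_\tau+\tfrac12\omega''\psi_{\chi\chi}+\beta|\psi|^2\psi=0,\qquad\beta=\frac{K}{12\,\omega V_2},
\end{equation}
in slow variables $(\chi,\tau)$. The equation is \emph{focusing} if $\beta\omega''>0$ and \emph{defocusing} if $\beta\omega''<0$. The following is \cite[Theorem~9.3]{JMMP14}. As there, we use Chicone's substitution \cite{Chi}.

\begin{theorem}
For the librational waves around $u^0$, let $\rho_0$ be the index at zero amplitude, that is, the sign of the limit of $-(c^2-1)T_E$. Then \eqref{eq:NLS} is focusing if and only if $\rho_0=-1$, and defocusing if and only if $\rho_0=1$.
\end{theorem}
\begin{proof}
Since $\omega''=V_2/\omega^3$, we have $\beta\omega''=K/(12\omega^4)$. It suffices to show that $(c^2-1)T_E$ tends to a positive multiple of $K$. Put
\[
U(\eta):=\frac{V(u^0+\eta)-V(u^0)}{c^2-1},\qquad U_j:=\frac{V_j}{c^2-1},\qquad
\frac{R^2}{2}:=\frac{E-V(u^0)}{c^2-1},
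\]
so that $U_2>0$. The coordinate $r:=\eta\,(2U/\eta^2)^{1/2}$ is of class $C^3$, because its derivative $(U'/\eta)(2U/\eta^2)^{-1/2}$ is of class $C^2$. Let $\eta=X(r)$ be its inverse. The energy relation becomes $f_z^2+r^2=R^2$, so $T=\int_0^{2\pi}X'(R\sin\theta)\,d\theta$. Differentiating and integrating by parts,
\[
(c^2-1)T_E=\frac1R\frac{dT}{dR}=\int_0^{2\pi}X'''(R\sin\theta)\cos^2\theta\,d\theta\longrightarrow\pi X'''(0)\quad\text{as }R\to0.
\]
Inverting the expansion
\[
\frac{r}{\sqrt{U_2}}=\eta+\frac{U_3}{6U_2}\eta^2+\Bigl(\frac{U_4}{24U_2}-\frac{U_3^2}{72U_2^2}\Bigr)\eta^3+o(\eta^3)
\]
gives $X'''(0)=(5U_3^2-3U_2U_4)/(12U_2^{7/2})$, a positive multiple of $K$.
\end{proof}

\section{Extensions}\label{sec:ext}

We made no assumption on the number of critical points of $V$. If several families of librational waves share the same energy, Theorem~\ref{thm:main} applies to each, with its own $T$ and $S$. The periodicity of $V$ was used only for rotational waves. The statements about librational waves therefore hold for every $V\in C^2(\R)$, with $\max|V''|$ taken over the range of $f$. This recovers \cite[Theorems~10.1 and~10.2]{JMMP14}, and shows that the spectral bounds omitted from the second of those theorems remain valid.

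\begin{thebibliography}{99}

\bibitem{Borg} G. Borg, \emph{Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe}, Acta Math. \textbf{78} (1946), 1--96.

\bibitem{Chi} C. Chicone, \emph{The monotonicity of the period function for planar Hamiltonian vector fields}, J. Differential Equations \textbf{69} (1987), 310--321.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem{CS} W. Craig and B. Simon, \emph{Subharmonicity of the Lyaponov index}, Duke Math. J. \textbf{50} (1983), 551--560.

\bibitem{DMS} B. Deconinck, P. McGill, and B. L. Segal, \emph{The stability spectrum for elliptic solutions to the sine-Gordon equation}, Phys. D \textbf{360} (2017), 17--35; arXiv:1705.04586.

\bibitem{Dub} B. A. Dubrovin, \emph{Periodic problems for the Korteweg-de Vries equation in the class of finite band potentials}, Funct. Anal. Appl. \textbf{9} (1975), 215--223.

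\bibitem{Hoch} H. Hochstadt, \emph{On the determination of a Hill's equation from its spectrum}, Arch. Rational Mech. Anal. \textbf{19} (1965), 353--362.

\bibitem{IM} A. R. Its and V. B. Matveev, \emph{Schr\"odinger operators with finite-gap spectrum and $N$-soliton solutions of the Korteweg-de Vries equation}, Theoret. and Math. Phys. \textbf{23} (1975), 343--355.

\bibitem{JMMP13} C. K. R. T. Jones, R. Marangell, P. D. Miller, and R. G. Plaza, \emph{On the stability analysis of periodic sine-Gordon traveling waves}, Phys. D \textbf{251} (2013), 63--74; arXiv:1210.0659.

\bibitem{JMMP14} \bysame, \emph{Spectral and modulational stability of periodic wavetrains for the nonlinear Klein-Gordon equation}, J. Differential Equations \textbf{257} (2014), 4632--4703; arXiv:1312.1132.

\bibitem{JMMP16} \bysame, \emph{On the spectral and modulational stability of periodic wavetrains for nonlinear Klein-Gordon equations}, Bull. Braz. Math. Soc. (N.S.) \textbf{47} (2016), 417--429.

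\bibitem{Kam} A. M. Kamchatnov, \emph{Modulation theory for the sine-Gordon equation}, arXiv:2301.04360.

\bibitem{KK} P. Kargaev and E. Korotyaev, \emph{Effective masses and conformal mappings}, Comm. Math. Phys. \textbf{169} (1995), 597--625.

\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation}, Interscience, New York, 1966.

\bibitem{MM} R. Marangell and P. D. Miller, \emph{Dynamical Hamiltonian-Hopf instabilities of periodic traveling waves in Klein-Gordon equations}, Phys. D \textbf{308} (2015), 87--93; arXiv:1407.6652.

\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, \emph{A characterization of the spectrum of Hill's operator}, Math. USSR-Sb. \textbf{26} (1975), 493--554.

\bibitem{Sco} A. C. Scott, \emph{Waveform stability on a nonlinear Klein-Gordon equation}, Proc. IEEE \textbf{57} (1969), 1338--1339.

\bibitem{Wh65} G. B. Whitham, \emph{Non-linear dispersive waves}, Proc. Roy. Soc. London Ser. A \textbf{283} (1965), 238--261.

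\bibitem{Wh74} \bysame, \emph{Linear and Nonlinear Waves}, Wiley, New York, 1974.

\end{thebibliography}

\end{document}
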